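\documentclass[12pt,reqno]{amsart}

\usepackage[all]{xy}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Isom}{\mathrm{Isom}}

\begin{document}

\title[The Splitting Theorem for Co-K\"ahler Manifolds]
{A Short Proof of the Splitting Theorem for Co-K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bazzoni and Oprea proved that a compact co-K\"ahler manifold has a finite
cyclic cover $S^1\times K$, with $K$ K\"ahler, whose deck group acts
diagonally and by translations on the circle. We deduce this from one
observation: at some integer time, the Reeb flow agrees with a flow that
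commutes with it and moves along the fibres of the mapping torus bundle.
The difference of the two flows is a circle action, which gives the
splitting by an explicit formula. An example shows that an earlier
shortcut, which counts components of the isometry group of $K$, does not
yield the diagonal action.
\end{abstract}

\maketitle

\noindent{\small\textbf{MSC classification [2020]}: Primary 53C25;
Secondary 53C55, 53D15.}

\noindent{\small\textbf{Key words and phrases}: co-K\"ahler manifolds,
mapping tori, circle actions.}

\section{Background on Co-K\"ahler Manifolds}\label{sec:back}

In \cite{BO}, G.~Bazzoni and J.~Oprea refined H.~Li's description \cite{Li}
of compact co-K\"ahler manifolds as mapping tori by showing that each one
has the form $S^1\times_{\ZZ_m}K$, with $K$ K\"ahler. Following Welsh
\cite{Wel}, they close up the Reeb flow to a torus and approximate it by a
circle. They then use harmonic forms to show that the circle action is
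homologically injective in the sense of \cite{CR}, and conclude with
Sadowski's theory of transversally equivariant fibrations \cite{Sad}. Here
we replace these steps by two short arguments, Proposition~\ref{prop:circle}
and Theorem~\ref{thm:split}. Their only input beyond the basics is that a
closed group of isometries of a compact manifold is a compact Lie group,
which is also where the original proof starts.

The closest earlier work is a simplification suggested by D.~Kotschick and
recorded in \cite[Remark 3.2]{BMO}. Some power $\psi^m$ of the monodromy
lies in the identity component of $\Isom(K)$, so the $m$-fold cyclic cover
of the mapping torus is a product. The remark goes on to assert that the
deck group acts diagonally, which is the part of the theorem that gives a
finite structure group. That step fails in general: in
Section~\ref{sec:ex} we give a co-K\"ahler manifold for which the argument
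produces $m=2$, while a diagonal action forces $4\mid m$. We keep
Kotschick's idea of taking powers in a compact group, but use a group whose
elements commute with the Reeb flow. This gives the whole theorem, and it
also removes the appeal to the classification of bundles by isotopy.

\medskip

Throughout, $M$ is a connected manifold without boundary. An \emph{almost
contact metric structure} on $M$ consists of an endomorphism $J$ of $TM$,
a vector field $\xi$, a $1$-form $\eta$ and a Riemannian metric $g$ with
$$J^2=-I+\eta\otimes\xi,\quad \eta(\xi)=1,\quad
g(JU,JV)=g(U,V)-\eta(U)\eta(V).$$
By linear algebra, $\ker J=\RR\xi$, $\eta\circ J=0$ and $\eta=g(\xi,\cdot)$
(see \cite[Chapter 4]{Bl}). An \emph{automorphism} is a diffeomorphism
preserving all four tensors.

\begin{defn}
The structure $(J,\xi,\eta,g)$ is {\bf co-K\"ahler} if $\nabla J=0$, where
$\nabla$ is the Levi-Civita connection of $g$.
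\end{defn}

The model is the product of an interval with a K\"ahler manifold $(W,h)$,
where $\xi=\partial_t$, $\eta=dt$, $g=dt^2+h$ and $J$ is the complex
structure of $W$, extended by $J\xi=0$. The following facts are standard.

\begin{lem}\label{lem:basic}
On a compact co-K\"ahler manifold, $\eta$ is parallel (hence closed), the
leaves of $\ker\eta$ are K\"ahler, and the flow $R_t$ of $\xi$, called the
Reeb flow, consists of automorphisms.
\end{lem}

\begin{proof}
Differentiating $J\xi=0$ and $g(\xi,\xi)=1$ shows that $\nabla_U\xi$ is both
proportional and orthogonal to $\xi$. So $\xi$ and $\eta$ are parallel.
Then $\nabla$ restricts to the Levi-Civita connection of each leaf, and $J$
restricts to a parallel orthogonal complex structure. Since $\nabla\xi=0$,
we have $L_\xi=\nabla_\xi$ on all tensors, so $R_t$ preserves every parallel
tensor.
\end{proof}

The structure is \emph{integral} if the periods of $\eta$ are integers.
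Integrating $\eta$ then gives a submersion $p\colon M\to\RR/\ZZ$ with
$dp=\eta$, whose fibre $K=p^{-1}(0)$ is a compact K\"ahler manifold. Because
$\eta(\xi)=1$,
\begin{equation}\label{eq:reeb}
p\circ R_t=p+t .
\end{equation}
Thus $\psi=R_{-1}|_K$ is a Hermitian (that is, holomorphic) isometry of
$K$, and $(t,x)\mapsto R_t(x)$ identifies $M$ with the mapping torus
$$K_\psi=\frac{\RR\times K}{(t,x)\sim(t+1,\psi(x))}.$$
We call $K\to M\to\RR/\ZZ$ the \emph{mapping torus bundle}. Conversely, for
any Hermitian isometry $\psi$ of a compact K\"ahler manifold $K$, the model
structure on $\RR\times K$ descends to an integral one on $K_\psi$, with
$p[t,x]=t$.

The theorem of \cite{BO} is stated for integral structures, and it reaches
all compact co-K\"ahler manifolds through Li's work. So that nothing is left
to citation, we prove that reduction too, in Section~\ref{sec:nonint}.
Here is the classical result on which we rely.

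\begin{thm}[Myers--Steenrod, Cartan]\label{thm:MS}
The isometry group of a compact Riemannian manifold is a compact Lie group
acting smoothly, and so is each of its closed subgroups.
\end{thm}

For the first assertion see \cite{MS} or \cite[Chapter II, \S1]{Ko}. The
second is the closed subgroup theorem \cite[Chapter I, \S3]{BtD}.

\section{Making the Reeb Flow Periodic}\label{sec:periodic}

The Reeb flow need not be periodic, but it can be made so without
disturbing \eqref{eq:reeb}.

\begin{prop}\label{prop:circle}
A compact co-K\"ahler manifold with integral structure has a smooth flow
$A_t$ of automorphisms such that
\begin{equation}\label{eq:A}
p\circ A_t=p+t\qquad\text{and}\qquad A_m=\id
\end{equation}
for some integer $m\geq1$.
\end{prop}

\begin{proof}
The automorphisms $f$ with $p\circ f=p$ form a closed subgroup $G$ of
$\Isom(M,g)$, so $G$ is a compact Lie group. It contains $R_k$ for every
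integer $k$, by \eqref{eq:reeb}. Take a convergent subsequence $R_{k_i}$,
with $k_1<k_2<\cdots$. Then $R_{k_{i+1}-k_i}\to\id$. The exponential map of
$G$ covers a neighbourhood of the identity, so
$$R_m=\exp(mX)$$
for some integer $m\geq1$ and some $X$ in the Lie algebra of $G$. Elements
of $G$ preserve $\xi$, so they commute with every $R_t$. Therefore
$$A_t=R_t\circ\exp(-tX)$$
is a flow of automorphisms with $A_m=\id$. Finally, $p\circ A_t=p+t$ by
\eqref{eq:reeb}, since $G$ preserves $p$.
\end{proof}

\begin{rem}
The Lie theory here is not new. It is a close relative of the fact that
every component of a compact Lie group contains an element of finite order,
usually derived from the structure of compact abelian Lie groups (compare
\cite[Chapter IV, \S4]{BtD}). Changing the Reeb field so that its orbits
close is also a known device; see \cite{BO} and the type~I deformations of
\cite{BG}. What matters above is that the correction $X$ is tangent to the
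fibres from the start, so there is no transversality to establish afterwards.
\end{rem}

\section{The Splitting}\label{sec:split}

With $m$ and $A_t$ as in Proposition~\ref{prop:circle}, write
$S^1=\RR/m\ZZ$, so that $A$ is an action of $S^1$ on $M$. Let
$\ZZ_m=\ZZ/m\ZZ\subset S^1$, and let $q\colon S^1\to S^1/\ZZ_m=\RR/\ZZ$ be
the quotient map. We can now prove the theorem of Bazzoni and Oprea
\cite[Theorem 3.4]{BO}, including the equivariance announced in their
abstract. The covering map is given by the same formula as in \cite{Sad,BO}.

\begin{thm}\label{thm:split}
Let $M$ be a compact co-K\"ahler manifold with integral structure and
mapping torus bundle $K\to M\to\RR/\ZZ$. Then
$$\Theta\colon S^1\times K\to M,\qquad \Theta(t,x)=A_t(x),$$
is a regular $\ZZ_m$-cover. The group $\ZZ_m$ acts diagonally, with generator
$$(t,x)\mapsto(t+1,\varphi(x)),$$
where $\varphi$ is a Hermitian isometry of $K$ and $\varphi^m=\id$. The
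induced diffeomorphism
$$S^1\times_{\ZZ_m}K\cong M$$
carries translation on the first factor to the action $A$, and exhibits $p$
as a bundle over $S^1/\ZZ_m$ with structure group $\ZZ_m$.
\end{thm}

\begin{proof}
By \eqref{eq:A}, $\varphi=A_{-1}|_K$ is a Hermitian isometry of $K$ with
$\varphi^m=\id$. Pulling $q$ back along $p$ gives the regular $\ZZ_m$-cover
$$\overline M=\{(t,y)\in S^1\times M \mid p(y)=q(t)\}\longrightarrow M,$$
with generator $(t,y)\mapsto(t+1,y)$. Again by \eqref{eq:A},
$$(t,x)\mapsto(t,A_t(x))\qquad\text{and}\qquad(t,y)\mapsto(t,A_{-t}(y))$$
are mutually inverse smooth maps between $S^1\times K$ and $\overline M$.
They turn the covering projection into $\Theta$, and the generator into
$$(t,x)\mapsto\bigl(t+1,A_{-t-1}A_t(x)\bigr)=(t+1,\varphi(x)).$$
Equivariance is the identity $\Theta(s+t,x)=A_s(\Theta(t,x))$. Lastly,
$p(\Theta(t,x))=q(t)$ identifies $p$ with the bundle
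$S^1\times_{\ZZ_m}K\to S^1/\ZZ_m$ associated to the principal
$\ZZ_m$-bundle $q$.
\end{proof}

Since $\Theta(0,x)=x$, we also recover \cite[Corollary 3.5]{BO}.

\begin{cor}
The $\ZZ_m$-covers $\Theta$ and $q$ form a map of fibre bundles
$$\xymatrix{
K \ar@{=}[d] \ar[r] & S^1\times K \ar[d]^{\Theta} \ar[r] & S^1 \ar[d]^{q}\\
K \ar[r] & M \ar[r]^-{p} & S^1/\ZZ_m .}$$
\end{cor}

\begin{rem}
Two statements proved separately in \cite{BO} can now be read off. The
orbits of $A$ have degree $m$ under $p$, so the action is homologically
injective \cite[Proposition 2.1]{BO}. The group $\ZZ_m$ preserves the
K\"ahler class of $K$ \cite[Lemma 4.2]{BO}, because $\varphi$ preserves the
K\"ahler form itself. Note also that $J$ is merely carried along in both
proofs. Omitting it gives the splitting for the mapping torus of any
isometry of a compact Riemannian manifold \cite[Theorem 3.1]{BMO}.
\end{rem}

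\section{Non-Integral Structures}\label{sec:nonint}

The proof of the splitting theorem is complete. To apply it to an arbitrary
compact co-K\"ahler manifold, we need the following result, which is due to
Li \cite{Li}. Up to scale, the change of structure used below is a type~II
deformation in the sense of Bazzoni and Goertsches, who use such deformations
for the same purpose in \cite[Section 5.2]{BG2}.

\begin{prop}\label{prop:integral}
Every compact co-K\"ahler manifold $(M,J,\xi,\eta,g)$ also carries an
integral co-K\"ahler structure whose fibre $K$ is connected.
\end{prop}

\begin{proof}
By the Hodge theorem, each class in $H^1(M;\RR)$ has a unique harmonic
representative. So the harmonic $1$-forms, among them the parallel form
$\eta$, are spanned by those with integer periods. As $\eta(\xi)=1$, one of
the latter, say $\theta$, has $\theta(\xi)\not\equiv0$. After dividing by an
integer, we may assume that its group of periods is exactly $\ZZ$. The form
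$R_t^*\theta$ is harmonic and cohomologous to $\theta$, hence equal to it.
Thus $d(\theta(\xi))=L_\xi\theta=0$, and $c=\theta(\xi)$ is a non-zero
constant. Define
\begin{align*}
\eta'&=\theta, & J'U&=JU-\theta(JU)\,\xi/c,\\
\xi'&=\xi/c, & g'&=g-\eta\otimes\eta+\theta\otimes\theta .
\end{align*}

By Lemma~\ref{lem:basic}, the map $(t,w)\mapsto R_t(w)$ identifies a
neighbourhood of any point with a model $(-\varepsilon,\varepsilon)\times W$,
where $(W,h)$ is a small ball in a leaf. There $\theta=ds$ with
$s=ct+f(w)$. In the coordinates $(s,w)$ we have $\eta'=ds$,
$\xi'=\partial_s$ and $g'=ds^2+h$, while $J'U$ is the vector in $\ker ds$
with the same projection to $W$ as $JU$. This is the model again, so the
new structure is co-K\"ahler. Since the periods of $\eta'$ form the group
$\ZZ$, the structure is integral and its bundle projection is onto on
$\pi_1$. Hence the fibre is connected.
\end{proof}

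Together with Theorem~\ref{thm:split}, this gives the following.

\begin{cor}
Every compact co-K\"ahler manifold is diffeomorphic to
$S^1\times_{\ZZ_m}K$, where $K$ is a compact connected K\"ahler manifold and
$\ZZ_m$ acts freely by translations on $S^1$ and by Hermitian isometries
on $K$.
\end{cor}

\section{Examples}\label{sec:ex}

The two examples below play no part in the proof. They explain the two
choices made in Proposition~\ref{prop:circle}, namely the correction $X$ and
the group $G$.

\subsection{The correction is needed}
Let $\rho_u$ be the rotation of the round sphere $K=S^2$ through the angle
$2\pi u$ about a fixed axis, and let $\psi=\rho_\lambda$ with $\lambda$
irrational. The Reeb flow $R_t[s,x]=[s+t,x]$ of $K_\psi$ is not periodic,
so $X=0$ is impossible. The corrected flow
$A_t[s,x]=[s+t,\rho_{t\lambda}(x)]$ has period $1$. It gives $m=1$ and
$\varphi=\id$, although $\psi$ has infinite order.

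\subsection{Counting components is not enough}
We construct a Hermitian isometry $\psi$ of a bielliptic surface $K$ such
that $\psi^2$ lies in the identity component of $\Isom(K)$, but the
structure group of $p\colon K_\psi\to\RR/\ZZ$ does not reduce to $\ZZ_2$.
The obstruction is of the kind used by Raymond and Scott \cite{RS} to show
that Nielsen realization fails in higher dimensions.

Let $\Lambda=\ZZ[i]$, and let $\Gamma$ be the group of maps
$$\gamma_{a,\epsilon,b}(z,w)=(z+a,\ \epsilon w+b)$$
of $\CC^2$, where $b\in\Lambda$, and either $\epsilon=1$ and $a\in\Lambda$,
or $\epsilon=-1$ and $a\in\frac12+\Lambda$. This group acts freely and
contains the lattice $\Lambda^2$ with index $2$, so $K=\CC^2/\Gamma$ is a
compact K\"ahler surface. Conjugation by the unitary map
$\Psi(z,w)=(-z,iw)$ is the automorphism
$$\alpha(\gamma_{a,\epsilon,b})=\gamma_{-a,\epsilon,ib}$$
of $\Gamma$, so $\Psi$ induces a Hermitian isometry $\psi$ of $K$. Observe
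that $\alpha$ has order $4$. It fixes only the identity, because $a=0$
forces $\epsilon=1$.

The translations $(z,w)\mapsto(z+u,w)$, $u\in\RR$, commute with $\Gamma$
and give a one-parameter group of Hermitian isometries of $K$. The one with
$u=\frac12$ is $\gamma_{1/2,-1,0}\circ\Psi^2$, which induces $\psi^2$. So
$\psi^2$ is in the identity component, and the argument of
\cite[Remark 3.2]{BMO} correctly shows that the double cover of $K_\psi$ is
$S^1\times K$.

Now suppose that $p$ is isomorphic to
$S^1\times_{\ZZ_m}K\to S^1/\ZZ_m$ for some action of $\ZZ_m$ on $K$, even one
by homeomorphisms. Translation on the first factor gives a circle action on
$K_\psi$ whose orbits have degree $m$ under $p$. The orbit of the base point
is central in the fundamental group, since any based loop $\ell$ sweeps out
a torus $(t,u)\mapsto t\cdot\ell(u)$. On the other hand,
$$\pi_1(K_\psi)=\Gamma\rtimes_\alpha\langle\tau\rangle,\qquad
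p_*(\gamma\tau^k)=k,$$
where $\tau(t,v)=(t+1,\Psi(v))$ on $\RR\times\CC^2$. So some element
$\gamma\tau^m$ is central. Commuting with $\tau$ gives
$\alpha(\gamma)=\gamma$, whence $\gamma=1$. Commuting with $\Gamma$ then
gives $\alpha^m=\id$, whence $4\mid m$.

Thus no trivialization of the double cover over the circle makes its deck
involution diagonal. The difficulty is that the path of translations from
$\id$ to $\psi^2$ does not commute with $\psi$. Working in $G$ excludes such
paths. Here $R_4=\id$, and Proposition~\ref{prop:circle} holds with $m=4$
and $X=0$.

\begin{thebibliography}{BMO}

\bibitem[BG]{BG} G.~Bazzoni and O.~Goertsches, \emph{K-cosymplectic
manifolds}, Ann. Global Anal. Geom. \textbf{47} (2015), 239--270.

\bibitem[BG2]{BG2} G.~Bazzoni and O.~Goertsches, \emph{Toric actions in
cosymplectic geometry}, arXiv:1712.08141.

\bibitem[BMO]{BMO} G.~Bazzoni, J.~C.~Marrero and J.~Oprea, \emph{A splitting
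theorem for compact Vaisman manifolds}, arXiv:1512.00491.

\bibitem[BO]{BO} G.~Bazzoni and J.~Oprea, \emph{On the structure of
co-K\"ahler manifolds}, Geom. Dedicata \textbf{170} (2014), 71--85.
Statement numbers refer to arXiv:1209.3373.

\bibitem[Bl]{Bl} D.~E.~Blair, \emph{Riemannian Geometry of Contact and
Symplectic Manifolds}, 2nd ed., Progr. Math. 203, Birkh\"auser, 2010.

\bibitem[BtD]{BtD} T.~Br\"ocker and T.~tom Dieck, \emph{Representations of
Compact Lie Groups}, Grad. Texts in Math. 98, Springer, 1985.

\bibitem[CR]{CR} P.~E.~Conner and F.~Raymond, \emph{Injective operations of
the toral groups}, Topology \textbf{10} (1971), 283--296.

\bibitem[Ko]{Ko} S.~Kobayashi, \emph{Transformation Groups in Differential
Geometry}, Springer, 1972.

\bibitem[Li]{Li} H.~Li, \emph{Topology of co-symplectic/co-K\"ahler
manifolds}, Asian J. Math. \textbf{12} (2008), 527--543.

\bibitem[MS]{MS} S.~B.~Myers and N.~E.~Steenrod, \emph{The group of
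isometries of a Riemannian manifold}, Ann. of Math. (2) \textbf{40} (1939),
400--416.

\bibitem[RS]{RS} F.~Raymond and L.~L.~Scott, \emph{Failure of Nielsen's
theorem in higher dimensions}, Arch. Math. (Basel) \textbf{29} (1977),
643--654.

\bibitem[Sad]{Sad} M.~Sadowski, \emph{Equivariant splittings associated with
smooth toral actions}, in: Algebraic Topology, Pozna\'n 1989, Lecture Notes
in Math. 1474, Springer, 1991.

\bibitem[Wel]{Wel} D.~J.~Welsh, \emph{Manifolds that admit parallel vector
fields}, Illinois J. Math. \textbf{30} (1986), 9--18.

\end{thebibliography}

\end{document}
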